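\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[scale=0.8]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mu}{\mathcal M_\Gamma(X)}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
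\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Local mean dimension and the comparison radius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countably infinite amenable group $\Gamma$ act freely on a compact metrizable space $X$, with the uniform Rokhlin property (URP) and Cuntz comparison of open sets (COS). The equality
$\rc(C(X)\rtimes\Gamma)=\frac12\mdim(X,\Gamma)$
of Elliott and Niu is shown to hold trace by trace: a continuous affine rank gap forces Cuntz comparison if and only if it is at least half the local mean dimension at every invariant measure. Equivalently, comparison in the crossed product computes mean dimension with every continuous potential.

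The trace-by-trace statement is also proved for AH algebras with diagonal maps. Neither minimality nor simplicity is needed.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The radius of comparison is the smallest constant rank gap that forces Cuntz subequivalence. A smaller gap may be enough at some traces than at others. Following \cite{EN-V}, call a continuous affine function $h:T(A)\to[0,\infty)$ a \emph{gap function} if
\[
 d_\tau(a)+h(\tau)<d_\tau(b)\quad(\tau\in T(A))
 \quad\Longrightarrow\quad a\precsim b
\]
for all positive $a,b\in M_\infty(A)$. The \emph{comparison radius function} $r_A$ is the pointwise infimum of the gap functions, with $\inf\varnothing=\infty$. The number $\rc(A)$ is the infimum of the constant ones.

Niu bounded $\rc$ by half the mean dimension for simple diagonal AH algebras \cite{NiuAH} and for actions with URP and COS \cite{Niu}. OpenAI obtained equality for minimal homeomorphisms \cite{OAI-main}. Elliott and Niu then proved equality for simple diagonal AH algebras and for free minimal actions with URP and COS \cite[Theorems 1.1 and 1.2]{EN}. These results determine the constant gap functions.

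We determine all gap functions. For a finite open cover $\VV$, let $\ord_x\VV$ be the number of members containing $x$, minus one. Let $\Mu$ be the set of invariant probability measures. The \emph{local mean dimension} at $\mu\in\Mu$ is
\begin{equation}\label{eq:local}
 \mdim_\mu(X,\Gamma)=\inf_{N\ni\mu}\ \sup_{\UU}\ \inf_{\VV\succeq\UU}\ \sup_{\nu\in N}\int_X\ord_x\VV\,d\nu(x).
\end{equation}
Here $N$ runs over the neighborhoods of $\mu$ in $\Mu$, $\UU$ over the finite open covers of $X$, and $\VV$ over the refinements of $\UU$. The expression after the first infimum is Meyerovitch's dimension of the pair $(X,N)$ \cite{Mey}. The same formula defines $\mdim_\tau(\PP)$ for a diagonal presentation $\PP$ and a trace $\tau$ on its limit; see Section~\ref{sec:ah-def}.

\begin{theorem}[Diagonal AH equality at each trace]\label{thm:ah}
Let $A$ be the limit of a diagonal presentation $\PP$ whose ranks tend to infinity. The rank condition is automatic if $A$ is simple and infinite dimensional. A continuous affine function $h$ on $T(A)$ is a gap function if and only if $h(\tau)\geq\frac12\mdim_\tau(\PP)$ for all $\tau$. Moreover,
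\[
 r_A(\tau)=\tfrac12\mdim_\tau(\PP)\quad(\tau\in T(A)),
 \qquad \max_\tau\mdim_\tau(\PP)=\mdim(\PP).
\]
\end{theorem}

\begin{theorem}[URP lower bound and URP/COS equality at each trace]\label{thm:actions}
Let a countably infinite amenable group $\Gamma$ act freely on a nonempty compact metrizable space $X$. Put $A=C(X)\rtimes\Gamma$ and identify $T(A)$ with $\Mu$. If the action has URP, then every gap function satisfies
\[
 h(\mu)\geq\tfrac12\mdim_\mu(X,\Gamma)\qquad(\mu\in\Mu).
\]
If the action also has COS, then every continuous affine $h$ satisfying this inequality is a gap function, and
\[
 r_A(\mu)=\tfrac12\mdim_\mu(X,\Gamma)\qquad(\mu\in\Mu).
\]
\end{theorem}

The equality applies in particular to every free minimal $\Z^d$-action \cite{Niu-Zd}.

The closest earlier result on nonconstant gaps is in \cite{EN-V}. There Elliott and Niu determine the gap functions of UHF-Villadsen algebras with a polyhedral seed space, and find that $r_A$ is affine. Theorem~\ref{thm:ah} extends that description to all simple infinite-dimensional diagonal AH algebras. Affineness does not persist in our setting: Section~\ref{sec:examples} gives a minimal homeomorphism for which $r_A$ is not affine.

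The first corollary restates Theorem~\ref{thm:actions} using Tsukamoto's mean dimension with potential \cite{Tsu}, recalled in Section~\ref{sec:actions-def}. Its case $\varphi=0$ gives \cite[Theorem 1.2]{EN}. Write $\widehat\varphi(\mu)=\int\varphi\,d\mu$.

\begin{corollary}\label{cor:potential}
For a free action with URP and every $\varphi\in C(X,\R)$,
\[
 \mdim(X,\Gamma,\varphi)=\max_{\mu\in\Mu}\bigl(\mdim_\mu(X,\Gamma)+\widehat\varphi(\mu)\bigr)
\]
and
\[
 \inf\{r\in\R:r-\widehat\varphi\text{ is a gap function}\}\geq\tfrac12\mdim(X,\Gamma,2\varphi).
\]
Under COS the last inequality is an equality.
\end{corollary}

\begin{corollary}\label{cor:structure}
Let $A$ be as in Theorem~\ref{thm:ah}, or as in Theorem~\ref{thm:actions} with URP and COS.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Local mean dimension, as a function on $T(A)$, is an isomorphism invariant of $A$.
\item Every continuous affine $h\geq r_A$ is a gap function. In particular this holds if $h$ dominates the pointwise minimum of two gap functions.
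\item For every full projection $q\in M_n(A)$, one has $\rc(qM_n(A)q)=\max_\tau r_A(\tau)/\tau(q)$.
\end{enumerate}
\end{corollary}

Part (iii) computes the radii of corners, which Hirshberg and Phillips \cite{HP} used to distinguish AH algebras with the same Elliott invariant and radius of comparison.

\begin{remark}[Compression theorem and scope]
As in \cite{EN}, the lower bounds rest on \cite[Theorem 1.3]{OAI-top}, stated below as Theorem~\ref{thm:compression}. The colored packets and the passage from a Cuntz witness to a bundle embedding come from \cite{OAI-main,EN}. The compression theorem concerns a fixed number of coordinates, whereas for a nonconstant gap the number of relevant coordinates varies from point to point. The main new step is Proposition~\ref{prop:variable}, which allows this variation.

We do not remove URP or COS. The Phillips--Toms conjecture for arbitrary free minimal amenable actions is not settled here.
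\end{remark}

Sections~\ref{sec:conventions}--\ref{sec:packets} contain the material used in both settings. Part~\ref{part:ah} treats diagonal AH algebras. Part~\ref{part:actions} treats group actions and ends with the examples.

\section{Comparison and cover conventions}\label{sec:conventions}

\subsection{Comparison}
Tracial states are extended to matrix algebras by the unnormalized trace, and $d_\tau(a)=\lim_k\tau(a^{1/k})$. Put
\[
 e_\delta(s)=\min\{1,(2s/\delta-1)_+\}.
\]
Then $\tau(e_\delta(a))$ increases to $d_\tau(a)$ as $\delta\downarrow0$. For a positive scalar matrix $x$,
\[
 \rank(x-\delta)_+\leq\Tr e_\delta(x)\leq\rank(x-\delta/2)_+.
\]
We use two standard facts. For positive $x,y$, the inequality $\|x-y\|\leq\delta$ implies $(x-\delta)_+\precsim y$. For any $z$, the elements $(z^*z-\delta)_+$ and $(zz^*-\delta)_+$ are Cuntz equivalent.

\begin{lemma}[Uniform margin]\label{lem:margin}
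Let $h\geq0$ be continuous and affine on $T(A)$. Suppose that $(a-4\delta)_+\precsim b$ whenever $a,b\in M_n(A)_+$, $\eps,\delta\in(0,1/3)$, and
\begin{equation}\label{eq:margin}
 \tau(e_\delta(a))+h(\tau)+2\eps<\tau(e_{6\delta}(b))\qquad(\tau\in T(A)).
\end{equation}
Then $h$ is a gap function.
\end{lemma}
\begin{proof}
Suppose $d_\tau(a_0)+h(\tau)<d_\tau(b)$ for all $\tau$, and let $\eta>0$. By compactness of $T(A)$, for all small $\eps$ and $\delta$,
\[
 \tau(e_\eta(a_0))+h(\tau)+2\eps<\tau(e_{6\delta}(b))\qquad(\tau\in T(A)).
\]
This implies \eqref{eq:margin} for $a=(a_0-\eta)_+$. Let $\delta$ and then $\eta$ tend to zero.
\end{proof}

\subsection{Pointwise orders}
A \emph{cover} is a finite indexed open cover of a compact metrizable space. We regard $\ord\VV$ as the function $y\mapsto\ord_y\VV$, so inequalities between orders are pointwise. Versions of (i) and (ii) below appear in \cite[Section 2]{Mey}.

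\begin{lemma}[Adding and splitting orders]\label{lem:orders}
Let $\VV,\VV_1,\ldots,\VV_k$ be covers of $Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The join $\bigvee_s\VV_s$ has a refinement of order at most $\sum_s\ord\VV_s$.
\item There are refinements $\WW_1,\ldots,\WW_k$ of $\VV$ with $\sum_s\ord\WW_s\leq\ord\VV$.
\item If $\VV$ refines $\bigvee_s\VV_s$, then this join has a refinement of order at most $\min\{\ord\VV,\sum_s\ord\VV_s\}$.
\item There are a refinement $\VV'$ of $\VV$ and a continuous $\psi$ with $\ord\VV'\leq\psi\leq\ord\VV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A partition of unity subordinate to $\VV_s$ divides $[0,1)$ into consecutive intervals $I_{s,j}(y)$ whose lengths are its values at $y$. For each tuple $(j_s)$, take the open set on which $\bigcap_sI_{s,j_s}(y)$ has positive length. These sets form a cover refining the join. At $y$ there are at most $\sum_s\ord_y\VV_s$ cut points in $(0,1)$, which gives the bound.

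(ii) Let $(\rho_j)$ be a partition of unity subordinate to $\VV$. Choose positive numbers $c_{s,j}$ with rationally independent logarithms. Let $\WW_s$ consist of the sets
\[
 W_{s,j}=\{y:c_{s,j}\rho_j(y)>e^{-\eta}\max_i c_{s,i}\rho_i(y)\}.
\]
Fix $y$ and consider the bipartite graph on $\{1,\ldots,k\}\sqcup\{j:\rho_j(y)>0\}$ whose edges are the pairs $(s,j)$ with $y\in W_{s,j}$. Around a cycle the terms $\log\rho_j(y)$ cancel. A cycle would therefore give a nonempty alternating sum of distinct numbers $\log c_{s,j}$ of modulus less than $k\eta$. This is impossible for small $\eta$, independently of $y$. Hence the graph is a forest and has at most $k+\ord_y\VV$ edges, as required.

(iii) Take $\WW_s$ from (ii). Assign each of its members to a member of $\VV_s$ containing it, and merge the members with the same assignment. The result refines $\VV_s$ and has order at most $\min\{\ord\WW_s,\ord\VV_s\}$. Now apply (i).

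(iv) Shrink each $V_j$ to $V_j'$ with $\overline{V_j'}\subset V_j$. Choose continuous $\psi_j$ with $1_{V_j'}\leq\psi_j\leq1_{V_j}$, and put $\psi=\sum_j\psi_j-1$.
\end{proof}

The next lemma is a form of Toms's comparison theorem \cite[Theorem 4.6]{Toms}. We give a direct proof by general position.

\begin{lemma}[Comparison with a pointwise gap]\label{lem:comparison}
Let $a:Y\to M_n(\C)_+$ and $b:Y\to M_{n'}(\C)_+$ be continuous. Suppose that each varies by less than $\delta$ in norm on every member of a cover $\VV$, and that
\[
 \rank(a(y)-\delta)_++\tfrac12\ord_y\VV\leq\rank(b(y)-3\delta)_+\qquad(y\in Y).
\]
Then $(a-3\delta)_+\precsim(b-\delta)_+$ in $M_\infty(C(Y))$.
\end{lemma}
\begin{proof}
Let $\rho=(\rho_j)$ be a subordinate partition of unity and $\Delta$ the nerve of the nonempty sets $\{\rho_j>0\}$. Choose $y_j$ with $\rho_j(y_j)>0$. For $\xi\in\Delta$ put
\[
 \widetilde a(\xi)=\sum_j\xi_ja(y_j),\qquad \widetilde b(\xi)=\sum_j\xi_jb(y_j).
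\]
Set $a'=(\widetilde a-2\delta)_+$ and $b'=(\widetilde b-2\delta)_+$. Let $E(\xi)$ be the spectral subspace of $\widetilde a(\xi)$ for $[2\delta,\infty)$.

For a simplex $\sigma$, apply the hypothesis at a point common to the sets indexed by its vertices. Weyl's inequality gives
\[
 \dim E(\xi)+\tfrac12\dim\sigma\leq\rank b'(\xi)\qquad(\xi\in\sigma).
\]
Consider the triples $(\xi,l,v)$ where $\xi\in\sigma$, $l$ is a complex line in $E(\xi)$, and $v$ is an $n'\times n$ matrix with $b'(\xi)vl=0$. They form a semialgebraic set. Over the part of $\sigma$ where $\dim E=r$ and $\rank b'=R$, its real dimension is at most
\[
 \dim\sigma+2(r-1)+2nn'-2R<2nn'.
\]
Thus some matrix $v$ occurs in no such triple, for any $\sigma$.

The pairs $(\xi,\eta)$ with $\eta$ a unit vector in $E(\xi)$ form a compact set. On it, $\langle v^*b'(\xi)v\eta,\eta\rangle\geq c$ for some $c>0$. Hence $ca'\leq a'^{1/2}v^*b'va'^{1/2}$, and $a'\precsim b'$. Finally, $\widetilde a\circ\rho$ and $\widetilde b\circ\rho$ are within $\delta$ of $a$ and $b$, so
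\[
 (a-3\delta)_+\precsim a'\circ\rho\precsim b'\circ\rho\precsim(b-\delta)_+.\qedhere
\]
\end{proof}

\subsection{Local and global bounds}
Both settings have the following structure. There is a compact convex set $T$ and a family of covers directed by a refinement relation $\succeq$. Each cover $\VV$ has a \emph{mean order} $\widehat\VV$, which is a bounded nonnegative affine function on $T$, and
\begin{equation}\label{eq:min}
 \WW\succeq\VV\quad\Longrightarrow\quad
 \text{some }\VV'\succeq\VV\text{ has }\widehat{\VV'}\leq\min\{\widehat\VV,\widehat\WW\}.
\end{equation}
For nonempty $N\subset T$ and $\tau\in T$, put
\[
 \dim(N)=\sup_\UU\inf_{\VV\succeq\UU}\sup_N\widehat\VV,
 \qquad
 \mdim_\tau=\inf\{\dim(N):N\text{ a neighborhood of }\tau\}.
\]

\begin{lemma}[From local to global]\label{lem:local}
For a continuous affine function $g$ on $T$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
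\item $g(\tau)\geq\mdim_\tau$ for all $\tau$.
\item For every $\UU$ and $\eps>0$ there is $\VV\succeq\UU$ with $\widehat\VV\leq g+\eps$ on $T$.
\end{enumerate}
The function $\tau\mapsto\mdim_\tau$ is upper semicontinuous and concave. It is either bounded or identically infinite, and it is the pointwise infimum of the functions $g$ above.
\end{lemma}
\begin{proof}
Clearly (b) implies (a). Assume (a), and cover $T$ by open sets $N_1,\ldots,N_k$ with $\dim(N_s)<\inf_{N_s}g+\eps$. Put $\VV_0=\UU$. Given $\VV_{s-1}$, choose $\WW\succeq\VV_{s-1}$ with $\widehat\WW\leq g+\eps$ on $N_s$, and obtain $\VV_s$ from \eqref{eq:min}. Then $\VV_k$ satisfies (b).

Upper semicontinuity follows from the definition. A neighborhood $N$ of $s\tau_1+(1-s)\tau_2$ contains $sN_1+(1-s)N_2$ for some neighborhoods $N_i$ of $\tau_i$. Since the covers are directed and mean orders are affine,
\[
 \dim(N)\geq s\dim(N_1)+(1-s)\dim(N_2).
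\]
This proves concavity. Any neighborhood $N$ of $\tau$ contains $(1-s)\tau+sT$ for some $s>0$, so $\dim(T)\leq\dim(N)/s$. This proves the dichotomy. The last assertion follows from the Hahn--Banach theorem.
\end{proof}

\section{Boundary-preserving compression of variable length}\label{sec:compression}

Fix $p\geq1$ and $0<\alpha<1/16$, and put $t=2p+1$ and $C_t=[-1,1]^t$. Let $L\cong(\mathbb T^2)^p$ be the smooth hypersurface in the interior of $C_t$, and $\HH\subset L\times\C^{2p}$ the rank-$p$ bundle, fixed in \cite{OAI-top} and described in \cite[Section 3]{EN}.

The components of a map $f:Y\to C_t^n$ are its \emph{slots}. A \emph{modification} of $f$ is a continuous $G:Y\to C_t^n$ such that $G_\nu(y)=f_\nu(y)$ whenever $f_\nu(y)\in\partial C_t$.

\begin{theorem}[Torus compression; {\cite[Theorem 1.3]{OAI-top}}]\label{thm:compression}
Let $Y$ be compact metrizable and $f:Y\to C_t^n$ continuous. Let $\mathcal T$ consist of the pairs $(y,z)\in Y\times([-2,2]^t)^n$ such that $z_\nu\neq0$ for at most $\alpha n$ indices and $f_\nu(y)-z_\nu\in L$ for all $\nu$. Suppose that the bundle over $\mathcal T$ with fiber $\bigoplus_\nu\HH_{f_\nu(y)-z_\nu}$ embeds in a trivial bundle of rank less than $2pn$. Then for some $u\geq1$ the map $f^{\times u}:Y^u\to C_t^{un}$ has a modification with at least $\alpha un/8$ slots in $\partial C_t$ at every point.
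\end{theorem}

For $x\in C_t^n$ put $\HH(x)=\bigoplus_{\nu:x_\nu\in L}\HH_{x_\nu}\subset(\C^{2p})^n$.

\begin{lemma}[Matrices with few nonzero rows]\label{lem:rows}
Let $W$ be a continuous matrix function on $Y$. Suppose that each $W(y)$ is injective on $\HH(f(y))$ and has at most $q$ nonzero rows, where $q$ is an integer less than $2p(1-\alpha)n$. Then the hypothesis of Theorem~\ref{thm:compression} holds.
\end{lemma}
\begin{proof}
Put $q'=2p\lfloor\alpha n\rfloor$. Let $D$ and $D'$ be Vandermonde matrices with distinct nodes, with $q$ and $q'$ rows. They kill no nonzero vector with at most $q$, respectively $q'$, nonzero coordinates. Over $(y,z)\in\mathcal T$ consider
\[
 \eta\longmapsto\bigl(DW(y)\eta,\ D'(\|z_\nu\|\eta_\nu)_\nu\bigr)\in\C^{q+q'}.
\]
If the second component vanishes, then $\eta$ is supported where $z_\nu=0$, so $\eta\in\HH(f(y))$. If the first also vanishes, then $\eta=0$. Finally $q+q'<2pn$.
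\end{proof}

Fix a point $o\in\partial C_t$ and an integer $m\geq64/\alpha$.

\begin{definition}\label{def:layered}
A \emph{layered family} on $Y$ consists of a finite ordered set of layers $\kappa$, continuous weights $\theta_\kappa:Y\to[0,1]$, and continuous slots $f_{\kappa,j}:Y\to C_t$ for $j\in\Z/m$, such that
\[
 \theta_\kappa(y)<1\quad\Longrightarrow\quad f_{\kappa,j}(y)=o.
\]
\end{definition}

In the next proposition the saving is proportional to a variable length $r(y)$, however many slots rest at $o$.

\begin{proposition}[Compression of variable length]\label{prop:variable}
Let $(f,\theta)$ be a layered family on a compact metrizable space $Y$. Let $r:Y\to(0,\infty)$ be continuous, with $m\sum_\kappa\theta_\kappa\leq r$. Suppose that $W$ is a continuous matrix function such that each $W(y)$ is injective on $\HH(f(y))$ and has at most $2p(1-3\alpha)r(y)$ nonzero rows.

Then there is a constant $C$ with the following property. For every $J$, the map $f^{\times J}$ has a modification which at each $(y_1,\ldots,y_J)\in Y^J$ has at most
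\[
 (1-\alpha/16)\sum_{w=1}^Jr(y_w)+C
\]
slots in the interior of $C_t$.
\end{proposition}
\begin{proof}
We lay the layers end to end on the real line and let a slot with index $j$ occupy an integer congruent to $j$ modulo $m$. When a layer slides, only the slots at its two ends change position.

\emph{The parameter space.}
Let $\Omega=Y^\Z\times\R$. For $\omega=((y_w),s)\in\Omega$ define
\[
 s_1=s,\qquad s_{w+1}=s_w+r(y_w)\quad(w\in\Z),\qquad
 s_{w,\kappa}=s_w+m\sum_{\kappa'<\kappa}\theta_{\kappa'}(y_w).
\]
Let $\sigma(\omega)=((y_{w+1}),s_2)$; this map only shifts the labels $w$. Call $(w,\kappa)$ \emph{full} if $\theta_\kappa(y_w)=1$. The intervals $(s_{w,\kappa},s_{w,\kappa}+m)$ of the full pairs are pairwise disjoint, and each lies in $(s_w,s_{w+1})$.

Put $\chi(x)=\min\{1,\operatorname{dist}(x,\R\setminus(0,m))\}$. For $k\in\Z$ define
\[
 F_k(\omega)=o+\sum_{w,\kappa}\chi(k-s_{w,\kappa})\bigl(f_{\kappa,k}(y_w)-o\bigr),
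\]
where the index $k$ of $f$ is read modulo $m$. The sum is locally finite. Only full pairs contribute, so at most one term is nonzero. Thus $F_k:\Omega\to C_t$ is continuous and $\sigma$-invariant.

We say that $(w,\kappa)$ \emph{occupies} $k$ if its term is nonzero. It does so \emph{exactly} if moreover $\chi(k-s_{w,\kappa})=1$, and then $F_k(\omega)=f_{\kappa,k}(y_w)$.

Put $r_0=\min r$ and $r_1=\max r$. Choose a multiple $n$ of $m$ so large that
\begin{equation}\label{eq:n}
 (1-3\alpha)(n+2r_1)+2n/m+4<(1-\alpha)n,
\end{equation}
and an integer $N\geq(n+2r_1)/r_0$. The quotient $\overline\Omega=\Omega/\sigma^N$ is a suspension of a power of the shift on $Y^\Z$, so it is compact and metrizable. We apply Theorem~\ref{thm:compression} to $F=(F_1,\ldots,F_n)$ on $\overline\Omega$.

\emph{The embedding hypothesis.}
For $\eta\in(\C^{2p})^n$ define vectors $\xi_w(\eta)$ by
\[
 \xi_w(\eta)_{\kappa,j}=\sum_{\substack{1\leq k\leq n\\k\equiv j\ (m)}}\chi(k-s_{w,\kappa})\,\|f_{\kappa,j}(y_w)-o\|\,\eta_k.
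\]
Each sum has at most one nonzero term. Form the matrix that sends $\eta$ to the list of vectors
\begin{align}
 &\sum_{w\equiv i\ (N)}W(y_w)\xi_w(\eta)&&(i\in\Z/N),\label{eq:rows1}\\
 &\sum_{w,\kappa}(\chi-\chi^2)(k-s_{w,\kappa})\,\|f_{\kappa,k}(y_w)-o\|\,\eta_k&&(1\leq k\leq n).\label{eq:rows2}
\end{align}
It is a continuous function on $\overline\Omega$.

The map $\xi_w$ vanishes unless $(s_w,s_{w+1})$ meets $[1,n]$. Such indices $w$ are consecutive and satisfy $\sum r(y_w)\leq n+2r_1$. They are therefore distinct modulo $N$, and \eqref{eq:rows1} has at most $2p(1-3\alpha)(n+2r_1)$ nonzero rows.

The coefficient in \eqref{eq:rows2} is nonzero precisely when $k$ is occupied, but not exactly. At most $n/m+2$ full intervals meet $[1,n]$, and each accounts for at most two such $k$. By \eqref{eq:n}, fewer than $2p(1-\alpha)n$ rows are nonzero in all.

Suppose that the matrix kills $\eta\in\HH(F(\omega))$. If $k$ is unoccupied, then $F_k=o\notin L$, so $\eta_k=0$. By \eqref{eq:rows2}, $\eta$ is then supported on exactly occupied indices. Hence $\xi_w(\eta)\in\HH(f(y_w))$, and \eqref{eq:rows1} gives $\xi_w(\eta)=0$ for every $w$. Thus $\eta=0$. Lemma~\ref{lem:rows} and Theorem~\ref{thm:compression} now supply $u$ and a modification $\mathcal G$ of $F^{\times u}$.

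\emph{Returning to the original slots.}
Extend $(y_1,\ldots,y_J)$ periodically, and take $s=0$. This makes every $F_k$ and $s_{w,\kappa}$ a continuous function on $Y^J$. Put $S=\sum_{w=1}^Jr(y_w)$.

Since $m$ divides $n$, replacing $s=0$ by $s=-in$ turns $F_k$ into $F_{k+in}$. We may therefore apply $\mathcal G$ to consecutive groups of $un$ indices. This gives continuous maps $F_k':Y^J\to C_t$ for $k\geq1$, with $F'_k=F_k$ wherever $F_k\in\partial C_t$. At most $(1-\alpha/8)S+un$ of the values $F'_k$ with $k\leq S$ are interior.

Choose a continuous $\chi':\R\to[0,1]$ supported in $[1,m-1]$ and equal to one on $[2,m-2]$. For $1\leq w\leq J$, put $G_{w,\kappa,j}=o$ where $f_{\kappa,j}(y_w)=o$. Where $\theta_\kappa(y_w)=1$, put
\[
 G_{w,\kappa,j}=f_{\kappa,j}(y_w)+\sum_{k\equiv j\ (m)}\chi'(k-s_{w,\kappa})\bigl(F'_k-f_{\kappa,j}(y_w)\bigr).
\]
At most one $k$ contributes, and for that $k$ we have $F_k=f_{\kappa,j}(y_w)$. So the formula leaves boundary values unchanged. In particular the two definitions agree where both apply. Their domains are closed and cover $Y^J$, so $G$ is a modification of $f^{\times J}$.

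Interior slots of $G$ belong to full pairs, of which there are at most $S/m$. All but at most four slots of a full pair equal some $F_k'$ with $1\leq k\leq S$, and distinct slots use distinct $k$. The number of interior slots is thus at most
\[
 (1-\alpha/8)S+un+4S/m\leq(1-\alpha/16)S+un.\qedhere
\]
\end{proof}

\section{Colored covers and order saving}\label{sec:packets}

Fix $\zeta\in(0,1)$. Put $\alpha=\zeta/16$ and choose $p$ with
\begin{equation}\label{eq:p}
 (1-\zeta)(p+1)\leq(1-3\alpha)p.
\end{equation}
With $t$ and $m$ as in Section~\ref{sec:compression}, set
\[
 \gamma=\frac{\alpha}{16(t+1)},\qquad c_0=m(t+1).
\]
These constants depend only on $\zeta$.

Extend the projection onto $\HH$ over a tubular neighborhood of $L$ and multiply by a cutoff. This gives a continuous $\Theta:C_t\to M_{2p}(\C)_+$ of rank at most $p$, which equals that projection on $L$ and vanishes at $o$.

\begin{definition}\label{def:packets}
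The \emph{length} and the \emph{test matrix} of a layered family on $Y$ are
\[
 \ell=c_0\sum_\kappa\theta_\kappa,\qquad a=\bigoplus_{\kappa,j}\Theta\circ f_{\kappa,j}.
\]
The family is a \emph{packet system} for a cover $\VV$ if the following holds. For every compact metrizable $Z$, every continuous $y:Z\to Y$, and every modification $G$ of $f\circ y$, the cover $y^{-1}\VV$ has a refinement whose order at $z$ is at most
\[
 \frac{t}{t+1}\,\ell(y(z))+\#\{\text{interior slots of }G(z)\}.
\]
\end{definition}

Note that $\rank a\leq pm\sum_\kappa\theta_\kappa\leq\ell/2$. Packet systems pull back along continuous maps. By Lemma~\ref{lem:orders}(i), concatenating packet systems for several covers gives one for their join. Lengths then add, and the test matrix is the direct sum.

The following construction adapts \cite[Lemmas 4.2 and 4.3]{EN} to covers of varying order.

\begin{lemma}[Packets of pointwise length]\label{lem:packets}
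Every cover $\VV$ has a packet system with
\[
 \ell\leq\ord\VV+c_01_{\{\ord\VV>0\}}.
\]
\end{lemma}
\begin{proof}
List the values at $y$ of a subordinate partition of unity as $\rho_0(y)\geq\rho_1(y)\geq\cdots$, followed by zeros. Give \emph{color} $i\geq0$ the weight $q_i=(i+1)(\rho_i-\rho_{i+1})$. These continuous functions sum to one, and $q_i(y)=0$ for $i>\ord_y\VV$.

Where $q_i>0$, the set of indices of the $i+1$ largest values is locally constant. So $\{q_i>0\}$ is a finite disjoint union of open sets, each inside a member of $\VV$. Consequently any cover $(O_i)$ of $Z$ with $O_i\subset\{q_i\circ y>0\}$ yields a refinement of $y^{-1}\VV$ of the same order.

Divide the colors $i\geq1$ into consecutive packets of $t+1$ colors, and the packets into consecutive layers of $m$ packets. Keep enough layers to include every color that occurs, with $g\geq1$ packets in all, and put $\eta=1/(g+1)$. Let $q^\nu$ be the weight vector of packet $\nu$ and $M_\nu$ its sum. Fix a homeomorphism $\iota$ of the $t$-simplex onto $C_t$, and define
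\[
 f_\nu=o+e_\eta(M_\nu)\bigl(\iota(q^\nu/M_\nu)-o\bigr),\qquad
 \theta_\kappa=\min\Bigl\{1,\frac2\eta\sum_{\nu\in\kappa}M_\nu\Bigr\},
\]
with $f_\nu=o$ where $M_\nu=0$. This is a layered family. Only the first $\lceil\ord_y\VV/c_0\rceil$ layers have positive weight at $y$, which bounds $\ell$.

Given $y$ and $G$, put $O_0=\{q_0\circ y>0\}$. For a color $i$ in packet $\nu$, put
\[
 O_i=\{z:M_\nu(y(z))>\eta,\ \iota^{-1}(G_\nu(z))_i>0\}.
\]
These sets cover $Z$, since some $M_\nu\geq1/g$ wherever $q_0=0$. If $M_\nu>\eta$ and $q_i=0$ at $y(z)$, then $f_\nu(y(z))\in\partial C_t$. So $G_\nu(z)=f_\nu(y(z))$ and $z\notin O_i$. Hence $O_i\subset\{q_i\circ y>0\}$.

At most $\ell/(t+1)$ packets have $M_\nu>\eta$. Each contributes at most $t$ sets through $z$, plus one if $G_\nu(z)$ is interior.
\end{proof}

\begin{proposition}[Order saving]\label{prop:saving}
Let a cover $\VV$ of $Y$ have a packet system with length $\ell$ and test matrix $a$. Let $\beta>\ell$ be continuous. Suppose that $W$ is a continuous matrix function such that $\|W^*W-a\|<1$ and each $W(y)$ has at most $(1-\zeta)\beta(y)$ nonzero rows.

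Then there is $C$ such that, for every compact metrizable $Z$ and every finite list of continuous maps $y_w:Z\to Y$, the cover $\bigvee_wy_w^{-1}\VV$ has a refinement of order at most
\[
 (1-\gamma)\sum_w\beta\circ y_w+C.
\]
\end{proposition}
\begin{proof}
The matrix $a(y)$ is the identity on $\HH(f(y))$, so $W(y)$ is injective there. By \eqref{eq:p}, Proposition~\ref{prop:variable} applies with $r=\beta/(t+1)$. Compose its modification with $(y_w)_w$, apply Definition~\ref{def:packets} for each $w$, and add the orders by Lemma~\ref{lem:orders}(i).
\end{proof}

\paragraph{Constants for the reverse inequalities.}
Let $h$ be a gap function and $\UU$ a cover. By Lemma~\ref{lem:local}, each reverse inequality amounts to showing that
\begin{equation}\label{eq:P}
 P=\inf_{\VV\succeq\UU}\sup_{T(A)}\bigl(\widehat\VV-2h\bigr)
\end{equation}
is not positive. We shall assume $P>0$ and use the constants $\gamma,c_0$ belonging to
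\[
 \zeta=\frac{P}{4(2\|h\|+P+2)}.
\]
Choose $\eps\in(0,1)$ with $(1-\gamma)(P+2\eps)+\eps<P$, and put $\Lambda=2h+P+2\eps$. Then
\begin{equation}\label{eq:budget}
 \tfrac12\Lambda+h+\eps=\Lambda-\tfrac12P\leq(1-2\zeta)\Lambda.
\end{equation}
Since $h\geq0$, we contradict \eqref{eq:P} as soon as we find
\begin{equation}\label{eq:goal}
 \VV'\succeq\UU\quad\text{with}\quad\widehat{\VV'}\leq(1-\gamma)\Lambda+\eps.
\end{equation}

\part{Diagonal AH algebras}\label{part:ah}

\section{Diagonal presentations and their local mean dimension}\label{sec:ah-def}

\begin{definition}[Diagonal presentation; cf.\ {\cite[Definition 5.1]{EN}}]
For each $i\geq1$, let $X_i$ be a finite disjoint union of nonempty compact metrizable \emph{blocks}. Let $E_i$ be a Hermitian vector bundle over $X_i$ whose rank $n_i$ is positive and constant on each block. Let $A_i$ be the algebra of continuous endomorphisms of $E_i$.

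For each block $Y$ of $X_{i+1}$, fix a finite list of continuous maps $\lambda$ from $Y$ into blocks of $X_i$, and a unitary identification $E_{i+1}|_Y\cong\bigoplus_\lambda\lambda^*E_i$. The connecting map is $a\mapsto\bigoplus_\lambda a\circ\lambda$ over $Y$. These data form a \emph{diagonal presentation} $\PP$ of $A=\varinjlim A_i$.
\end{definition}

We assume that $\min n_i\to\infty$. This holds for simple infinite-dimensional $A$ by \cite[Lemma 5.4]{EN}.

For $i\leq j$, composition gives each block of $X_j$ a list of maps $\lambda$ into $X_i$. For a function $\varphi$ on $X_i$ and a cover $\UU$ of $X_i$, define block by block
\[
 S_{i,j}\varphi=\sum_\lambda\varphi\circ\lambda,\qquad\UU^{i,j}=\bigvee_\lambda\lambda^{-1}\UU.
\]
Each member of a cover is required to lie in one block.

A trace $\tau\in T(A)$ restricts on $A_i$ to $a\mapsto\int\Tr a\,d\mu_i^\tau$ for a unique measure $\mu_i^\tau$. Write $\widehat\varphi(\tau)=\int\varphi\,d\mu_i^\tau$. Then
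\[
 \widehat{S_{i,j}\varphi}=\widehat\varphi,\qquad\widehat{n_i}=1,\qquad\mu_i^\tau(X_i)\leq1/\min n_i.
\]
The functions $\widehat\varphi$ with $\varphi\in\bigcup_iC(X_i,\R)$ are uniformly dense among the continuous affine functions on $T(A)$.

Every trivial bundle over $X_i$ embeds isometrically in a multiple of $E_i$ \cite[Lemma 6.1]{EN}. Using such a frame, we regard a positive matrix function $c$ on $X_i$ as an element of $M_\infty(A_i)$. Then $d_\tau(c)=\int\rank c\,d\mu_i^\tau$, and in the pulled-back frames the later images of $c$ are $\bigoplus_\lambda c\circ\lambda$. Conversely, $A_i$ is a corner of a matrix algebra over $C(X_i)$, so its Cuntz comparison can be tested over $C(X_i)$.

\begin{lemma}[Uniform averages]\label{lem:ah-average}
If $\varphi\in C(X_i,\R)$ and $\widehat\varphi<0$ on $T(A)$, then $S_{i,j}\varphi<0$ on $X_j$ for all large $j$.
\end{lemma}
\begin{proof}
Otherwise choose points at arbitrarily late stages where $S_{i,j}\varphi\geq0$. A subsequence of their normalized fiber traces converges on every $A_k$. The limits define $\tau\in T(A)$ with $\widehat\varphi(\tau)\geq0$.
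\end{proof}

For covers $\UU$ of $X_i$ and $\VV$ of $X_j$, write $\VV\succeq\UU$ if $j\geq i$ and $\VV$ refines $\UU^{i,j}$. Put
\[
 \widehat\VV(\tau)=\int\ord\VV\,d\mu_j^\tau.
\]
Lemma~\ref{lem:orders}(iii), applied on each block, gives \eqref{eq:min}. We denote the resulting local dimension by $\mdim_\tau(\PP)$. By Lemma~\ref{lem:orders}(i), a cover can be refined at any later stage without increasing its mean order.

Niu's mean dimension \cite{NiuAH} is
\[
 \mdim(\PP)=\sup_{i,\UU}\ \lim_{j\to\infty}\ \min_{\VV}\max_{x\in X_j}\frac{\ord_x\VV}{n_j(x)},
\]
where $\VV$ runs over the refinements of $\UU^{i,j}$.

\begin{lemma}\label{lem:ah-max}
$\mdim(\PP)=\max_\tau\mdim_\tau(\PP)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}, the right side equals $\dim(T(A))$. A bound $\ord\VV\leq cn_j$ gives $\widehat\VV\leq c$, so $\dim(T(A))\leq\mdim(\PP)$.

Conversely, let $\VV$ be a cover of $X_j$ with $\widehat\VV<c$, and take $\psi$ from Lemma~\ref{lem:orders}(iv). For large $k$ we have $S_{j,k}\psi<cn_k$. By Lemma~\ref{lem:orders}(i), $\VV^{j,k}$ then has a refinement of order at most $cn_k$.
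\end{proof}

\section{The reverse inequality}

\begin{proposition}\label{prop:ah-lower}
Every gap function $h$ of $A$ satisfies $h(\tau)\geq\frac12\mdim_\tau(\PP)$.
\end{proposition}
\begin{proof}
We may approximate $h$ from above, so assume that $h=\widehat\varphi$ with $\varphi\in C(X_i,\R)$. Suppose that $P>0$ in \eqref{eq:P} for some $\UU$, and fix the constants as at the end of Section~\ref{sec:packets}.

\emph{The two positive elements.}
Choose $\VV\succeq\UU$ with $\widehat\VV\leq2h+P+\eps$. For $j\geq i$, put
\[
 \beta=2S_{i,j}\varphi+(P+2\eps)n_j,\qquad\psi=\tfrac12\beta+S_{i,j}\varphi.
\]
Then $\widehat\beta=\Lambda$ and $\widehat\psi=\Lambda/2+h>0$. Take $j$ so large that $\psi>0$ and $c_0/\min n_j<\eps$, and so that $\VV$ may be taken at stage $j$.

Lemma~\ref{lem:packets} gives a packet system for $\VV$ with $\widehat\ell<\Lambda$. Let $a$ be its test matrix, so that $d_\tau(a)<\Lambda(\tau)/2$. Let $b$ be the diagonal matrix with entries $(\psi-s)_+$, for the integers $0\leq s\leq\|\psi\|$. Its rank is $\lceil\psi\rceil$. By \eqref{eq:budget},
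\[
 d_\tau(a)+h(\tau)<d_\tau(b)\leq(1-2\zeta)\Lambda(\tau)\qquad(\tau\in T(A)).
\]
Hence $a\precsim b$ in $M_\infty(A)$.

\emph{A witness with few rows.}
There are $\delta>0$, a stage $k$, and a rectangular matrix $v$ over $A_k$ such that $\|v^*(b-\delta)_+v-a\|<1$ at stage $k$. This uses only the norm formula for inductive limits, and the inequality persists at later stages.

Put $\rho=\Tr e_\delta(b)\in C(X_j,\R)$. Then $\widehat\rho<(1-\zeta)\Lambda$. By Lemma~\ref{lem:ah-average}, after increasing $k$,
\[
 S_{j,k}\ell<S_{j,k}\beta,\qquad S_{j,k}\rho<(1-\zeta)S_{j,k}\beta.
\]

Fix a block $Y$ of $X_k$. Concatenating the pulled-back packet systems gives one for $\VV^{j,k}$ on $Y$, with length $S_{j,k}\ell$ and test matrix $\bigoplus_\lambda a\circ\lambda$. Let $W$ be the matrix of $(b-\delta)_+^{1/2}v$ in the pulled-back frames. Then $\|W^*W-\bigoplus_\lambda a\circ\lambda\|<1$. Since $b$ is diagonal, $W$ has at most $S_{j,k}\rho$ nonzero rows. Thus Proposition~\ref{prop:saving} applies on $Y$, with $S_{j,k}\beta$ in place of $\beta$ and some constant $C_Y$.

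\emph{Later stages.}
On a block of $X_l$, $l\geq k$, apply that proposition to the maps into each $Y$ and add the orders. We obtain a refinement $\VV'$ of $\VV^{j,l}$ with
\[
 \ord\VV'\leq(1-\gamma)S_{j,l}\beta+\sum_YC_Y.
\]
Once $\sum_YC_Y<\eps\min n_l$, this gives \eqref{eq:goal}, a contradiction.
\end{proof}

\section{The upper bound and equality}

\begin{proof}[Proof of Theorem~\ref{thm:ah}]
By Proposition~\ref{prop:ah-lower} and Lemmas~\ref{lem:local} and~\ref{lem:ah-max}, it remains to show that a continuous affine $h$ with $h(\tau)\geq\frac12\mdim_\tau(\PP)$ is a gap function.

Let $a,b,\eps,\delta$ satisfy \eqref{eq:margin}. Choose $a',b'\in M_n(A_i)_+$ whose images are within $\delta$ of $a,b$ and still satisfy \eqref{eq:margin}. Regard them as matrix functions on $X_i$, and let $\UU$ be a cover on whose members they vary by less than $\delta$.

Lemmas~\ref{lem:local} and~\ref{lem:orders}(iv) give a cover $\VV\succeq\UU$ of some $X_j$ and a continuous $\psi\geq\ord\VV$ with $\widehat\psi\leq2h+\eps$. By Lemma~\ref{lem:ah-average}, for large $k$,
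\[
 S_{i,k}\Tr e_\delta(a')+\tfrac12S_{j,k}\psi<S_{i,k}\Tr e_{6\delta}(b').
\]
The cover $\UU^{i,k}$ has a refinement of order at most $S_{j,k}\psi$. So Lemma~\ref{lem:comparison} applies to $\bigoplus_\lambda a'\circ\lambda$ and $\bigoplus_\lambda b'\circ\lambda$ on each block of $X_k$. In $M_\infty(A)$ we obtain
\[
 (a-4\delta)_+\precsim(a'-3\delta)_+\precsim(b'-\delta)_+\precsim b.
\]
Lemma~\ref{lem:margin} completes the proof.
\end{proof}

\part{Amenable actions with URP}\label{part:actions}

\section{Amenable actions, URP, and potentials}\label{sec:actions-def}

Let $(X,\Gamma)$ and $A$ be as in Theorem~\ref{thm:actions}. By freeness, the traces of $A$ are the states $\mu\circ\mathbb E$, where $\mu\in\Mu$ and $\mathbb E:A\to C(X)$ is the canonical expectation.

For $x\in X$, the orbit representation on $\ell^2(\Gamma)$ is given by $\pi_x(f)\delta_v=f(vx)\delta_v$ and $\pi_x(u_g)\delta_v=\delta_{gv}$. For finite $F\subset\Gamma$ and $a\in M_n(A)$, let $a_F(x)$ be the compression of $\pi_x(a)$ to $\ell^2(F)^n$. It is a continuous matrix function of $x$. Put
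\[
 S_F\varphi(x)=\sum_{v\in F}\varphi(vx),\qquad
 \UU^F=\bigvee_{v\in F}v^{-1}\UU,\qquad
 \widehat\VV(\mu)=\int\ord\VV\,d\mu.
\]
Lemma~\ref{lem:orders}(iii) with $k=1$ gives \eqref{eq:min}, and the resulting local dimension is \eqref{eq:local}.

A nonempty finite set $F$ is \emph{$(K,\eta)$-invariant} if $|KF\setminus F|<\eta|F|$. Limits of empirical measures along increasingly invariant sets are invariant. Hence, for continuous $\varphi$,
\begin{equation}\label{eq:average}
 \widehat\varphi<0\text{ on }\Mu\quad\Longrightarrow\quad S_F\varphi<0\text{ on }X\text{ for all sufficiently invariant }F.
\end{equation}

\subsection{URP and COS}
Both properties are due to Niu \cite{Niu}. The action has \emph{URP} if, for every finite $K$ and $\eta>0$, there are finitely many closed sets $Z_i$ and $(K,\eta)$-invariant sets $F_i$ such that the sets $sZ_i$, $s\in F_i$, are pairwise disjoint and
\[
 R=X\setminus\bigcup_iF_iZ_i\quad\text{satisfies}\quad\mu(R)<\eta\qquad(\mu\in\Mu).
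\]
We enlarge the $Z_i$ to open sets $B_i$ with the sets $sB_i$ still pairwise disjoint. We also choose continuous $\chi_i:X\to[0,1]$ supported in $B_i$ and equal to one on $Z_i$. As $\Gamma$ is infinite, we may require $|F_i|>1/\eta$, so that $\sum_i\mu(B_i)<\eta$. We call these data an \emph{$\eta$-castle}.

For an open set $O$, let $h_O\in C(X)_+$ be positive exactly on $O$. The action has \emph{COS} if there are $\lambda>0$ and $k\in\N$ such that, for open $O_1,O_2$,
\[
 \mu(O_1)<\lambda\mu(O_2)\quad(\mu\in\Mu)\quad\Longrightarrow\quad h_{O_1}\precsim h_{O_2}\otimes1_k.
\]
We assume URP from now on.

\begin{lemma}[Concentrating the order]\label{lem:concentrate}
For every cover $\VV$ and $\eta'>0$, there are a cover $\WW$ and a finite set $Q\ni1_\Gamma$ such that $\WW^Q$ refines $\VV$ and
\[
 \widehat\WW(\mu)\leq\widehat\VV(\mu)+\eta',\qquad\mu\{\ord\WW>0\}\leq\eta'\qquad(\mu\in\Mu).
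\]
\end{lemma}
\begin{proof}
Take an $\eta$-castle. Let $\VV_i$ refine $\VV^{F_i}$ with order at most $S_{F_i}\ord\VV$. Define covers
\begin{align*}
 \WW_i&=\{B_i\cap V:V\in\VV_i\}\cup\{X\setminus\supp\chi_i\},\\
 \WW_0&=\{R\cap V:V\in\VV\}\cup\{s\{\chi_i>0\}:i,\ s\in F_i\}.
\end{align*}
Then $\ord\WW_i\leq(S_{F_i}\ord\VV+1)1_{B_i}$ and $\ord\WW_0\leq|\VV|1_R$. Let $\WW$ be the refinement of their join from Lemma~\ref{lem:orders}(i). Invariance of $\mu$ and disjointness of the levels give
\[
 \widehat\WW\leq\widehat\VV+(1+|\VV|)\eta,\qquad\mu\{\ord\WW>0\}\leq2\eta.
\]

Put $Q=\{1_\Gamma\}\cup\bigcup_iF_i^{-1}$. A nonempty member $O$ of $\WW^Q$ lies either in a member of $\VV$ or in some $s\{\chi_i>0\}$. In the second case $s^{-1}O$ lies in a member of $\WW_i$ other than $X\setminus\supp\chi_i$, and hence in a member of $\VV^{F_i}$. So $O$ again lies in a member of $\VV$.
\end{proof}

\subsection{Mean dimension with potential}
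For $\varphi\in C(X,\R)$ put
\[
 \DD(\UU,\varphi)=\inf_{\VV\succeq\UU}\sup_x\bigl(\ord_x\VV+\varphi(x)\bigr).
\]
If $\varphi\geq0$, the function $F\mapsto\DD(\UU^F,S_F\varphi)$ is monotone and right invariant. It is subadditive by Lemma~\ref{lem:orders}(i). By the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}, the limit
\[
 d(\UU,\varphi)=\lim_F\DD(\UU^F,S_F\varphi)/|F|
\]
exists as $F$ becomes more invariant. Adding a constant extends this to all $\varphi$. The open-cover form of Tsukamoto's invariant \cite{Tsu} is
\[
 \mdim(X,\Gamma,\varphi)=\sup_\UU d(\UU,\varphi).
\]
For $\varphi=0$ it is the usual mean dimension. The next lemma adds a potential to \cite[Theorem 9.2]{Mey}.

\begin{lemma}[Windows and measures]\label{lem:windows}
For every cover $\UU$ and $\varphi\in C(X,\R)$,
\[
 d(\UU,\varphi)=\inf_{\VV\succeq\UU}\sup_{\Mu}\bigl(\widehat\VV+\widehat\varphi\bigr).
\]
\end{lemma}
\begin{proof}
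Suppose $\VV\succeq\UU$ and $\widehat\VV+\widehat\varphi<c$. Take $\psi$ from Lemma~\ref{lem:orders}(iv). By \eqref{eq:average}, $S_F(\psi+\varphi)<c|F|$ for sufficiently invariant $F$. Lemma~\ref{lem:orders}(i) gives $d(\UU,\varphi)\leq c$.

Conversely, let $c>d(\UU,\varphi)$. Take an $\eta$-castle with shapes so invariant that $\UU^{F_i}$ has a refinement $\VV_i$ with $\ord\VV_i+S_{F_i}\varphi\leq c|F_i|$. Lemma~\ref{lem:orders}(ii) gives refinements $\VV_{i,s}$ of $\VV_i$, for $s\in F_i$, with $\sum_s\ord\VV_{i,s}\leq\ord\VV_i$. The sets
\[
 s(B_i\cap V)\quad(V\in\VV_{i,s}),\qquad R\cap U\quad(U\in\UU)
\]
form a refinement $\VV$ of $\UU$. For every $\mu\in\Mu$,
\begin{align*}
 \int(\ord\VV+\varphi)\,d\mu
 &\leq\sum_i\int_{B_i}(\ord\VV_i+S_{F_i}\varphi)\,d\mu+(|\UU|+\|\varphi\|)\eta\\
 &\leq c+(|c|+|\UU|+\|\varphi\|)\eta.\qedhere
\end{align*}
\end{proof}

\section{The reverse inequality for actions}

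\begin{proposition}\label{prop:actions-lower}
Under URP, every gap function $h$ of $A$ satisfies $h(\mu)\geq\frac12\mdim_\mu(X,\Gamma)$.
\end{proposition}
\begin{proof}
Approximating from above, assume that $h=\widehat\varphi$ with $\varphi\in C(X,\R)$. Suppose that $P>0$ in \eqref{eq:P} for some $\UU$, and fix the constants as at the end of Section~\ref{sec:packets}. Put $\beta=2\varphi+P+2\eps$, so that $\widehat\beta=\Lambda$.

\emph{The two positive elements.}
Choose $\VV\succeq\UU$ with $\widehat\VV\leq2h+P+\eps$. Apply Lemma~\ref{lem:concentrate} with $(1+c_0)\eta'<\eps$, and then Lemma~\ref{lem:packets}. We obtain $\WW$ and $Q$ with $\WW^Q\succeq\UU$, and a packet system for $\WW$ with $\widehat\ell<\Lambda$. Its test matrix $a$ satisfies $d_\mu(a)<\Lambda(\mu)/2$.

The function $\psi_0=\beta/2+\varphi+\eps/2$ has positive integrals. Take an $\eta$-castle with $S_{F_i}\psi_0>0$ for all $i$, and put
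\[
 \psi=\sum_i\chi_iS_{F_i}\psi_0.
\]
Then $|\widehat\psi-\widehat\psi_0|\leq\|\psi_0\|\eta$ and $\mu\{\psi>0\}<\eta$. Let $b$ be the diagonal matrix with entries $(\psi-s)_+$, for the integers $0\leq s\leq\|\psi\|$. It has rank $\lceil\psi\rceil$. For small $\eta$, \eqref{eq:budget} gives
\[
 d_\mu(a)+h(\mu)<d_\mu(b)\leq(1-2\zeta)\Lambda(\mu)\qquad(\mu\in\Mu).
\]
Hence $a\precsim b$.

\emph{A witness with few rows.}
Choose $\delta>0$ and a rectangular matrix $v$ of Fourier polynomials, supported in a finite set $K\ni1_\Gamma$, with $\|v^*(b-\delta)_+v-a\|<1$. Put $\rho=\Tr e_\delta(b)$, so that $\widehat\rho\leq(1-\zeta)\Lambda-\zeta P$. By \eqref{eq:average}, every sufficiently invariant $F$ satisfies
\[
 S_F\ell<S_F\beta,\qquad S_{KF}\rho\leq S_F\rho+\|\rho\|\,|KF\setminus F|\leq(1-\zeta)S_F\beta.
\]

Fix such an $F$. The cover $\WW^F$ has a packet system with length $S_F\ell$ and test matrix $a_F$. Let $W(x)$ be the restriction of $\pi_x((b-\delta)_+^{1/2}v)$ to the vectors supported in $F$. Its range is supported in $KF$, so $W$ is a continuous finite matrix, and $\|W^*W-a_F\|<1$. Since $b$ is diagonal, $W$ has at most $S_{KF}\rho$ nonzero rows. Thus Proposition~\ref{prop:saving} applies to $\WW^F$, with $S_F\beta$ in place of $\beta$ and some constant $C$.

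\emph{Larger windows.}
Choose $c_1,\ldots,c_J\in\Gamma$ with the sets $Fc_w$ pairwise disjoint, and let $F'$ be their union. Using the maps $x\mapsto c_wx$, we obtain
\[
 \DD\bigl(\WW^{F'},-(1-\gamma)S_{F'}\beta\bigr)\leq C.
\]
The set $F'$ satisfies every invariance condition that $F$ does. We can take $F$ arbitrarily invariant and then $J$ arbitrarily large, so $d(\WW,-(1-\gamma)\beta)\leq0$.

Since $\WW^{QF}$ refines $\UU^F$, and $|QF\setminus F|/|F|\to0$ as $F$ becomes invariant, also $d(\UU,-(1-\gamma)\beta)\leq0$. Lemma~\ref{lem:windows} now gives \eqref{eq:goal}, a contradiction.
\end{proof}

\section{The upper bound and consequences}

As in \cite{Niu}, we compare on the towers and use COS for the remainder.

\begin{proposition}\label{prop:actions-upper}
Under URP and COS, a continuous affine $h$ with $h(\mu)\geq\frac12\mdim_\mu(X,\Gamma)$ for all $\mu$ is a gap function.
\end{proposition}
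\begin{proof}
Let $a,b\in M_n(A)_+$ and $\eps,\delta$ be as in Lemma~\ref{lem:margin}. Choose Fourier polynomials within $\delta/3$ of $a$ and $b$, supported in a finite set $K\ni1_\Gamma$. Choose a cover $\UU$ on whose members their coefficients vary by less than $\delta/(3|K|)$. For every $F$, the functions $a_F$ and $b_F$ then vary by less than $\delta$ on the members of $\UU^F$.

\emph{Comparison on a window.}
For $c\in M_n(A)_+$ and continuous $f$, as $F$ becomes invariant,
\[
 |F|^{-1}\bigl\|\Tr f(c_F)-S_F\Tr\mathbb E(f(c))\bigr\|\longrightarrow0.
\]
By approximation it suffices to check this when $f$ is a monomial and $c$ is a Fourier polynomial. In that case $f(c_F)$ and $f(c)_F$ have the same diagonal entries except at $o(|F|)$ places.

By Lemmas~\ref{lem:local} and~\ref{lem:orders}(iv), there are $\VV\succeq\UU$ and a continuous $\psi\geq\ord\VV$ with $\widehat\psi\leq2h+\eps$. Now \eqref{eq:margin} and \eqref{eq:average} show that every sufficiently invariant $F$ satisfies
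\[
 \rank(a_F-\delta)_++\eps|F|+\tfrac12S_F\psi\leq\rank(b_F-3\delta)_+.
\]
Lemmas~\ref{lem:orders}(i) and~\ref{lem:comparison} give, over $C(X)$,
\begin{equation}\label{eq:window}
 (a_F-3\delta)_+\oplus1_r\precsim(b_F-\delta)_+\qquad(0\leq r\leq\eps|F|).
\end{equation}

\emph{Passing to the towers.}
Take an $\eta$-castle and put $F_i^\circ=\{s\in F_i:Ks\subset F_i\}$. Choose the shapes so invariant that $|F_i^\circ|\geq(1-\eta)|F_i|$ and each $F_i^\circ$ satisfies \eqref{eq:window}. Let $w$ be the column with entries $\chi_iu_s^*$, for all $i$ and $s\in F_i^\circ$. Then $w^*w\in C(X)$ is a positive contraction equal to one on $\bigcup_iF_i^\circ Z_i$. We also write $w$ for its $n$-fold amplification.

If $c$ is a Fourier polynomial supported in $K$, disjointness of the levels gives $wcw^*=\bigoplus_i\chi_i^2c_{F_i^\circ}$. So this identity holds within $\delta$ for $c=a$ and $c=b$. The same is true of the column $w'$ built from cutoffs $\chi_i'$ supported in $B_i$ and equal to one on $\supp\chi_i$. Consequently
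\[
 \bigoplus_i\chi_i^2(b_{F_i^\circ}-\delta)_+\leq\Bigl(\bigoplus_i\chi_i'^2b_{F_i^\circ}-\delta\Bigr)_+\precsim w'bw'^*\precsim b.
\]
Writing $a=a^{1/2}w^*wa^{1/2}+a^{1/2}(1-w^*w)a^{1/2}$ and $O_1=\{w^*w<1\}$, we also get
\begin{align*}
 (a-4\delta)_+&\precsim(waw^*-4\delta)_+\oplus(h_{O_1}\otimes1_n)\\
 &\precsim\bigoplus_i\chi_i^2(a_{F_i^\circ}-3\delta)_+\oplus(h_{O_1}\otimes1_n).
\end{align*}

\emph{The remainder.}
Let $\lambda,k$ be the COS constants, and put $q_i=\lfloor\eps|F_i^\circ|/(nk)\rfloor$. Let $O_2$ be the union of $q_i$ of the levels $s\{\chi_i>0\}$ from each tower. For small $\eta$ and all $\mu\in\Mu$,
\[
 \mu(O_1)\leq2\eta<\frac{\lambda\eps}{2nk}\leq\lambda\mu(O_2).
\]
By COS,
\[
 h_{O_1}\otimes1_n\precsim h_{O_2}\otimes1_{nk}\sim\bigoplus_i\chi_i^2\otimes1_{nkq_i}.
\]
Multiply \eqref{eq:window}, for $F=F_i^\circ$ and $r=nkq_i$, by $\chi_i^2$. Combining the preceding relations gives $(a-4\delta)_+\precsim b$, and Lemma~\ref{lem:margin} applies.
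\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
Combine Propositions~\ref{prop:actions-lower} and~\ref{prop:actions-upper}. The formula for $r_A$ follows from the last assertion of Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:potential}]
By Lemma~\ref{lem:windows}, $\mdim(X,\Gamma,\varphi)\leq c$ exactly when $c-\widehat\varphi$ satisfies Lemma~\ref{lem:local}(b). That lemma then gives the first formula, the maximum being attained by upper semicontinuity. Apply Theorem~\ref{thm:actions} to $h=r-\widehat\varphi$ for the rest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Parts (i) and (ii) are immediate from the two theorems. For (iii), the tracial states of the full corner are the functionals $\tau/\tau(q)$, and the corner has the same Cuntz comparison as $A$. Hence a constant $r$ is a gap function for the corner exactly when $\tau\mapsto r\tau(q)$ is one for $A$. Now use (ii).
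\end{proof}

\section{Examples}\label{sec:examples}

We compute local mean dimension for some almost one-to-one extensions with cubes as fibers. They are in the spirit of the minimal systems of positive mean dimension in \cite{LW}.

\begin{proposition}\label{prop:example}
Let $(Z,T)$ be a minimal Cantor system, and let $D_1,D_2,\ldots$ be closed nowhere dense subsets of $Z$. There is a minimal extension $\pi:(X,T)\to(Z,T)$ for which $\mu\mapsto\mdim_\mu(X,\Z)$ is the pointwise infimum of the continuous affine majorants of
\[
 g(\mu)=\sum_k\pi_*\mu(D_k).
\]
\end{proposition}
\begin{proof}
\emph{Construction.}
Consider the triples $(O,I,q)$ where $O\subset Z$ is clopen, $I\subset\N\times\Z$ is finite, $q\in[0,1]^I$ is rational, and some $z\in O$ has $T^nz\in D_k$ for all $(k,n)\in I$. Enumerate them. For the $j$th triple choose $z_j\in O$ with $\operatorname{dist}(T^nz_j,D_k)<1/j$ for $(k,n)\in I$. By the Baire theorem, the $z_j$ can be chosen in distinct orbits that miss $\bigcup_kD_k$.

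Prescribe $f_k(T^nz_j)=q_{k,n}$. For each $k$ this prescribes values on a closed discrete subset of $Z\setminus D_k$, so $f_k$ extends to a continuous map $Z\setminus D_k\to[0,1]$. Let
\[
 X=\{(z,y)\in Z\times[0,1]^{\N\times\Z}:y_{k,n}=f_k(T^nz)\text{ whenever }T^nz\notin D_k\},
\]
with the shift acting on $y$. This set is closed and invariant. By construction, the points over orbits missing $\bigcup_kD_k$ are dense. Each is a whole fiber of $\pi$, so it lies in every nonempty closed invariant set. Hence $X$ is minimal.

By Lemma~\ref{lem:local}, it suffices to show that $g$ and the local mean dimension have the same continuous affine majorants.

\emph{Lower bound.}
Fix $\varphi\in C(X,\R)$, an invariant measure $\mu$, and $K\geq1$. Put $g_K=\sum_{k\leq K}1_{D_k}\circ\pi$. Let $\UU$ have members of diameter less than $\eta$ in the coordinates $y_{k,0}$, $k\leq K$. For $F=\{0,\ldots,n-1\}$ choose $x=(z,y)$ with
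\[
 S_F(g_K+\varphi)(x)\geq n\int(g_K+\varphi)\,d\mu.
\]
Let the coordinates $y_{k,j}$ with $k\leq K$, $j\in F$ and $T^jz\in D_k$ vary over intervals of length $\eta$. This gives a cube through $x$ of dimension $S_Fg_K(x)$. On it, $S_F\varphi$ varies by at most $n\omega(\eta)$, where $\omega(\eta)\to0$ as $\eta\to0$.

By Lebesgue's covering theorem, every refinement of $\UU^F$ has order at least $S_Fg_K(x)$ somewhere on the cube. Letting $n\to\infty$, $\eta\to0$ and $K\to\infty$ gives
\[
 \mdim(X,\Z,\varphi)\geq g(\mu)+\widehat\varphi(\mu).
\]
By Corollary~\ref{cor:potential}, every continuous affine majorant of the local mean dimension dominates $g$.

\emph{Upper bound.}
Let $g'\geq g$ be continuous and affine. Any cover is refined by the join of a clopen partition and finitely many translates of covers $\VV_1,\ldots,\VV_K$, where $\VV_k$ is the pullback under $y_{k,0}$ of a cover of $[0,1]$ of order at most one.

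Let $O_k$ be a clopen neighborhood of $D_k$. Off $\pi^{-1}O_k$, the coordinate $y_{k,0}$ factors continuously through $Z$. So $\VV_k$ has a refinement of order at most $1_{O_k}\circ\pi$. Split this refinement among the translates by Lemma~\ref{lem:orders}(ii), and add orders by Lemma~\ref{lem:orders}(i). The result has mean order at most $\sum_{k\leq K}\pi_*\mu(O_k)$. By Dini's theorem this is at most $g'+\eps$ when the $O_k$ are small enough. Thus $g'$ satisfies Lemma~\ref{lem:local}(b).
\end{proof}

Every nonempty metrizable Choquet simplex is the simplex of invariant measures of a minimal Cantor system \cite{Dow}. Suppose that there are at least two ergodic measures, and let $\nu$ be one of them. For each $s\in[0,1)$, the generic points of $\nu$ contain a compact set of $\nu$-measure $s$. This set is null for the other ergodic measures, and is therefore nowhere dense.

\begin{example}[The same radius, different functions]
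Let $Z$ have exactly two ergodic measures $\nu,\nu'$. For $s\in[0,1/2]$, choose $D_1$ with $\nu(D_1)=1/2$ and $\nu'(D_1)=s$, and let the other $D_k$ be empty. Then $g$ is upper semicontinuous and affine, so
\[
 r_A(\mu)=\tfrac12\pi_*\mu(D_1).
\]
All these crossed products have radius of comparison $1/4$. They are pairwise nonisomorphic, since $\min r_A=s/2$.
\end{example}

\begin{example}[A function that is not affine]
Choose the simplex whose continuous affine functions are the sequences $(a,a',a_1,a_2,\ldots)$ with $a_k\to(a+a')/2$. Its extreme points are $\nu,\nu',\nu_1,\nu_2,\ldots$, and $\nu_k\to(\nu+\nu')/2$. Let $\nu_k(D_k)=1/2$, with $D_k$ null for the other ergodic measures.

Both $(0,1,\frac12,\frac12,\ldots)$ and $(1,0,\frac12,\frac12,\ldots)$ majorize $g$. Hence $r_A$ vanishes at every lift of $\nu$ or $\nu'$.

A cluster point of lifts of the $\nu_k$ has the form $(\mu+\mu')/2$, where $\mu,\mu'$ lift $\nu,\nu'$. Upper semicontinuity and the bound $g\leq1/2$ give
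\[
 r_A(\mu)=r_A(\mu')=0,\qquad r_A\bigl(\tfrac12(\mu+\mu')\bigr)=\tfrac14=\rc(A).
\]
Thus the gap can be made zero at either of two traces, but not at both. Concave envelopes of the same kind occur in the entropy theory of symbolic extensions \cite{BD}.
\end{example}

\end{document}
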